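# Intersection Numbers from Finitely Many Higher Residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear relations among twisted period integrals, Feynman integrals included, are encoded in intersection numbers of differential $n$-forms. These are usually evaluated one variable at a time, or expanded in an infinite series of higher residue pairings at the critical points of the twist. In this work we obtain an exact finite formula that needs no fibration. Once the hyperplane at infinity is in general position, the intersection number of polynomial forms of degrees $p$ and $q$ is a linear combination of the first $p+q+n+2$ higher residue pairings. The coefficients are explicit and do not depend on the singularities of the twist. The pairings are traces of companion matrices of a single zero-dimensional ideal, and forms with poles are reduced to polynomial ones by one matrix inversion. As an application, we derive a projection formula onto master integrals that holds for every Feynman integral family, including degenerate kinematics and resonant exponents, without analytic regulators.

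## 1 Introduction

Feynman integrals, Euler–Mellin integrals and many hypergeometric functions are *twisted period integrals*: integrals of a rational $n$-form against a product of complex powers of polynomials, the *twist*. Modulo integration by parts, the forms span a finite-dimensional cohomology group. Its pairing with the dual group is the *intersection number* [2], which allows any integral to be projected onto master integrals [3].

The standard way to evaluate this pairing is the *fibration* method [4], which treats one variable per layer. It was extended to unregulated boundaries through relative cohomology [5], and made rational through global residues and polynomial division [6]. Brunello, Chestnov and Mastrolia [1] turned each layer into a linear system of companion tensors, and decomposed two-loop five-point integrals with it. Huang, Ma, Wang and Yang [7] then lowered the number of layers to $3L-3$ at $L$ loops. Every layer still requires its own basis, a connection matrix depending on all the outer variables, and local solutions at the singularities of that matrix.

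Direct formulae are known for logarithmic forms [8], for quadratic twists [9], and for poles with normal crossings [10]. One can also solve a secondary equation, if a Pfaffian system is already available [11]. A more general direct approach expands the intersection number at large exponents. The coefficients are Saito's *higher residue pairings* [12], as shown by Mizera and Pokraka [13] and studied by Matsubara-Heo [14].

The work closest to ours is that of Brunello, Chestnov and Page [15], who used this expansion to obtain canonical differential equations up to four loops without fibration. They remove the analytic regulators from the first two pairings, which suffices for systems linear in the dimensional parameter. They assume that the critical points stay finite, isolated and non-degenerate in that limit, a condition that can fail for Feynman integrals [16]. As they note, rationality implies that sufficiently many terms of the series determine the exact answer. However, the poles in the exponents are governed by a resolution of the singularities of the twist [14]. We know of no earlier bound on the number of terms that avoids such a resolution.

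In this work we show how to choose the chart and the forms so that the singularities drop out. A boundary divisor produces poles in the exponents only if the forms have poles along it. Polynomial forms have poles only at infinity, and a projective transformation makes infinity a single smooth divisor, transversal to everything else. Their intersection numbers therefore have a *universal denominator*, and the series can be resummed from a known number of terms. The result is eq. (3.10). It holds for twists with arbitrary singularities, and replaces all the layers of [1] by one recurrence with no linear system to solve.

Polynomial forms also suffice for the applications. They determine the intersection numbers of forms with poles, eq. (3.12), and the decomposition of Feynman integrals at the physical values of the exponents, eq. (4.5). These results are analytic. We have not implemented them and make no claim about running times in practice.

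The paper proceeds as follows. Section 2 fixes the setting. Section 3 derives the finite formula and its companion tensor form. Section 4 applies it to Feynman integrals, and Section 5 concludes. There are three appendices: Appendix A proves two spanning statements, Appendix B works out examples, and Appendix C counts operations.

## 2 Twisted Cohomology and Intersection Theory in a Generic Chart

### 2.1 Twisted period integrals

We consider integrals

$$
I=\int_{\mathcal C}u\,\varphi,\qquad u=\prod_iB_i^{\gamma_i},\qquad \nabla_{\pm\omega}=\mathrm d\pm\omega\wedge,\qquad \omega=\mathrm d\log u=\sum_j\omega_j\,\mathrm dx_j. \tag{2.1}
$$

The $B_i$ are non-constant polynomials in $x_1,\dots,x_n$ over a field $\mathbb K\subset\mathbb C$, with no condition on their singularities. The exponents $\gamma_i$ are complex and may be integers, so propagators are counted among the $B_i$. We set

$$
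B=\prod_iB_i,\qquad b=\deg B\ge2,\qquad \sigma=\sum_i\gamma_i\deg B_i,\qquad \beta=\mathrm d\log B=\sum_j\beta_j\,\mathrm dx_j. \tag{2.2}
$$

Let $Z\subset\mathbb P^n$ be the closure of $\{B=0\}$ and $H$ the hyperplane at infinity. Put $U=\mathbb P^n\setminus Z$ and $X=U\setminus H$. The form $\varphi$ is a rational $n$-form regular on $X$.

By Hironaka's theorem there is a smooth projective variety $Y$ and a morphism $\mu:Y\to\mathbb P^n$, an isomorphism over $U$, such that $E=\mu^{-1}(Z)$ has simple normal crossings. The resolution appears only in proofs and is never computed. We call the chart *generic* if:

* **(G1)** $\mu^*H$ is smooth and $F=E+\mu^*H$ is a reduced divisor with simple normal crossings;
* **(G2)** the critical points of $\log B$ on $X$ are non-degenerate.

For any $Z$, both conditions hold for $H$ in a dense Zariski-open set of hyperplanes. The first follows from Bertini's theorem. For the second, the critical points form the fibre over $H$ of the gradient map $U\to(\mathbb P^n)^*$ of the homogenised $B$ (compare [20]), and a general fibre is finite and reduced. Condition (G2) is needed only in Section 3.3 and Appendix C. From now on the chart is generic, and we write $H$ for $\mu^*H$ too.

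Let $F_\alpha$ be the components of $F$, with local equations $w_\alpha$, and let $\rho_\alpha$ be the residue of $\omega$ along $F_\alpha$. Then

$$
\rho_H=-\sigma,\qquad \rho_\alpha=\sum_i m_{\alpha i}\gamma_i\quad\text{for }F_\alpha\subset E, \tag{2.3}
$$

where the $m_{\alpha i}$ are non-negative integers, not all zero for a given $\alpha$.

### 2.2 $n$-form intersection numbers

For an integer vector $a=(a_\alpha)$, let

$$
\mathcal K_a=\Omega_Y^\bullet(\log F)\Big(\sum_\alpha a_\alpha F_\alpha\Big),
$$

and let $\mathcal A_a$ be the global sections of its Dolbeault resolution. Locally, an element of $\mathcal A_a$ is $\prod w_\alpha^{-a_\alpha}$ times a form with smooth coefficients in the $\mathrm dw_\alpha/w_\alpha$, the remaining holomorphic differentials and all the antiholomorphic ones. A rational $n$-form lies in $\mathcal A_a$ if its pole along each $F_\alpha$ has order at most $a_\alpha+1$.

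The product of elements of $\mathcal A_{-a-1}$ and $\mathcal A_a$ is smooth on $Y$, so we may define

$$
(\Phi,\Phi^\vee)=\frac{(-1)^{n(n-1)/2}}{(2\pi i)^n}\int_Y\Phi\wedge\Phi^\vee. \tag{2.4}
$$

This normalisation is multiplicative over products of one-dimensional problems, as in the fibration method. We use three standard facts [17, 18]; see also [14, §2.1].

* **(F1)** Eq. (2.4) is a perfect pairing between $H^n(\mathcal A_{-a-1},\nabla_\omega)$ and $H^n(\mathcal A_a,\nabla_{-\omega})$. This is Serre duality applied term by term.
* **(F2)** The complex $(\mathcal K_a,\nabla_{-\omega})$ is exact at every point of $F_\alpha$ if $\rho_\alpha+a_\alpha\notin\mathbb Z_{\ge0}$.
* **(F3)** If no residue of a logarithmic connection on a line bundle is a positive integer, its logarithmic de Rham complex computes the twisted cohomology of the complement of the polar divisor.

We call a rational dual $n$-form $\varphi^\vee\in\mathcal A_{a^\vee}$ *admissible* if

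$$
\rho_\alpha+a^\vee_\alpha\notin\mathbb Z_{\ge0}\qquad\text{for all }\alpha. \tag{2.5}
$$

Along a twisted boundary, where $\rho_\alpha\notin\mathbb Z$, this is no restriction. Along a relative boundary, where $\rho_\alpha\in\mathbb Z$, it says that $u^{-1}\varphi^\vee$ has no pole.

Under (2.5), fact (F2) shows that $\mathcal A_{a^\vee}$ computes the compactly supported cohomology of $X$. Hence $\varphi^\vee$ is cohomologous in $\mathcal A_{a^\vee}$ to a form $\varphi_c^\vee$ with compact support in $X$. The intersection number is

$$
\langle\varphi\,|\,\varphi^\vee\rangle=(\varphi,\varphi^\vee_c). \tag{2.6}
$$

This covers both ordinary [2] and relative [5] intersection numbers. Boundary-supported dual forms need no separate treatment, because the top relative cohomology of an affine variety is spanned by ordinary $n$-forms.

### 2.3 Linear relations

Given bases $e_i$ and $h_j$ of the cohomology and its dual, the master decomposition formula [3] reads

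$$
\langle\varphi|=\sum_ic_i\,\langle e_i|,\qquad c_i=\sum_j\langle\varphi|h_j\rangle\,(\mathbf C^{-1})_{ji},\qquad \mathbf C_{ij}=\langle e_i|h_j\rangle. \tag{2.7}
$$

### 2.4 Feynman integrals in a generic chart

A Baikov integrand has the form $\mathcal B(z)^\gamma\prod_jz_j^{-\nu_j}\,\mathrm d^nz$, and the chart $z$ is usually not generic. We therefore substitute

$$
z_j=\frac{\ell_j(x)}{\ell_0(x)},\qquad \mathrm d^nz=\text{const}\cdot\frac{\mathrm d^nx}{\ell_0(x)^{n+1}}, \tag{2.8}
$$

with general affine-linear functions $\ell_0,\dots,\ell_n$. The factors $B_i$ are the transformed Baikov polynomial, the $\ell_j$ belonging to propagators, and $\ell_0$. Thus the old hyperplane at infinity is part of $Z$, and $U$ is the original integration space. The new $H$ is an auxiliary hyperplane along which the integrands are regular. The same substitution makes any twisted period integral generic.

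Removing $H$ does not change the intersection number of two forms regular on $U$. Indeed, we may take $\rho_H=0$ and $a_H^\vee=-1$. Elements of $\mathcal A_{a^\vee}$ are then smooth across $U\cap H$, so a compactly supported representative on $X$ is also one on $U$.

## 3 Finite residue structure of intersection numbers

### 3.1 Polynomial forms

Let $P$ and $Q$ be polynomials of degrees at most $p$ and $q$, and put

$$
N=p+q+n+1,\qquad \Pi(\sigma)=\prod_{k=-q-n}^{p+n}(\sigma+k). \tag{3.1}
$$

We evaluate the pairing of $P\,\mathrm d^nx$ with $Q\,\mathrm d^nx$ in three steps. The first determines its denominator, the second its expansion at large exponents, and the third combines them.

**Step 1: The universal denominator.** We start with arbitrary rational $n$-forms $\varphi\in\mathcal A_a$ and $\varphi^\vee\in\mathcal A_{a^\vee}$. After increasing $a$, we may assume $a_\alpha+a^\vee_\alpha\ge-1$. We use a global version of the Euler-field homotopy of [17, 18].

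For each $\alpha$, glue the local fields $w_\alpha\partial_{w_\alpha}$ with a partition of unity, taking the zero field in charts that miss $F_\alpha$. Two such local fields differ by $w_\alpha$ times a logarithmic field. In any adapted chart, the result therefore has the form

$$
\xi_\alpha=w_\alpha\partial_{w_\alpha}+w_\alpha\eta,
$$

with $\eta$ a smooth logarithmic vector field of type $(1,0)$. Define

$$
T_\alpha=\nabla_\omega\iota_{\xi_\alpha}+\iota_{\xi_\alpha}\nabla_\omega=\mathcal L_{\xi_\alpha}+\omega(\xi_\alpha),
$$

where $\iota$ is contraction and $\mathcal L$ the Lie derivative. This operator commutes with $\nabla_\omega$ and is homotopic to zero on every $\mathcal A_a$.

Consider a form with index $a_\alpha=k$. Modulo forms of index $k-1$, the operator $\mathcal L_{w_\alpha\partial_{w_\alpha}}$ acts as $-k$ and $\omega(\xi_\alpha)$ acts as $\rho_\alpha$. The remaining term

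$$
\mathcal L_{w_\alpha\eta}=w_\alpha\Big(\mathcal L_\eta+\frac{\mathrm dw_\alpha}{w_\alpha}\wedge\iota_\eta\Big)
$$

acts as zero. Hence $T_\alpha+k-\rho_\alpha$ lowers the index $k$ by one and raises no other index. It follows that

$$
\Phi=\prod_\alpha\ \prod_{k=-a^\vee_\alpha}^{a_\alpha}\Big(1+\frac{T_\alpha}{k-\rho_\alpha}\Big)\,\varphi\ \in\ \mathcal A_{-a^\vee-1}, \tag{3.2}
$$

provided no denominator vanishes. The operator in (3.2) is homotopic to the identity on both $\mathcal A_a$ and $\mathcal A_{-a^\vee-1}$, so it is a homotopy inverse of the inclusion of the latter in the former. In particular, $\Phi=\varphi+\nabla_\omega\Psi$ with $\Psi\in\mathcal A_a$. Both $\Phi$ and $\Psi$ are finite combinations of fixed forms, with coefficients rational in the $\gamma_i$.

If $\varphi^\vee$ is admissible, no denominator in (3.2) vanishes, and two applications of Stokes' theorem give

$$
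\langle\varphi\,|\,\varphi^\vee\rangle=(\varphi,\varphi_c^\vee)=(\Phi,\varphi_c^\vee)=(\Phi,\varphi^\vee). \tag{3.3}
$$

Now take $\varphi=P\,\mathrm d^nx$ and $\varphi^\vee=Q\,\mathrm d^nx$. Their pull-backs to $Y$ have poles only along $\mu^*H$, which by (G1) contains no component of $E$. We may thus choose

$$
a_\alpha=0,\quad a_\alpha^\vee=-1\quad\text{along }E,\qquad\qquad a_H=p+n,\quad a_H^\vee=q+n. \tag{3.4}
$$

*All the products in (3.2) that belong to $E$ are then empty.* Only $H$ remains, with denominators $\sigma+k$. Writing $[P|Q]_\gamma=(\Phi,Q\,\mathrm d^nx)$, we find

$$
[P|Q]_\gamma=\frac{\mathcal N(\gamma)}{\Pi(\sigma)},\qquad \mathcal N\ \text{a polynomial in the }\gamma_i\text{ of degree at most }N. \tag{3.5}
$$

To see the degree bound, note that there are $N+n$ factors $T_H+\sigma+k$, each of degree at most one in the $\gamma_i$. Only the part of $\Phi$ of type $(0,n)$ contributes to the integral. The only term of $T_H$ that changes the type is $\bar\partial\iota_{\xi_H}+\iota_{\xi_H}\bar\partial$. It has type $(-1,1)$ and does not depend on $\gamma$, and it must be used $n$ times.

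The rational function $[P|Q]_\gamma$ is the intersection number whenever (2.5) holds for the indices (3.4). This is the case if $\sigma\notin\mathbb Z$ and no $\rho_\alpha$ is a positive integer, and in particular for generic exponents. It is therefore independent of the choices of $p$, $q$ and $\xi_H$. Section 4 interprets its values at negative integer $\sigma$.

**Step 2: Expansion at the critical points.** Shift all the exponents, $\gamma_i\to\gamma_i+s$, and write $\nabla=\nabla_\omega+s\beta\wedge$. The expansion at $s=\infty$ is that of [12–14]. We derive it in our setting, using smooth homotopies as in [19].

By (2.3), $\beta$ has a non-zero residue along every $F_\alpha$. As a section of $\Omega^1_Y(\log F)$, it therefore has no zero on $F$. Its zero set $C$ is closed in $Y$ and contained in the affine variety $X$, so it is finite.

We work with formal Laurent series in $1/s$. On $Y\setminus C$, choose a smooth logarithmic $(1,0)$ field $v$ with $\beta(v)=1$. The operator

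$$
S=\nabla\iota_v+\iota_v\nabla=s+\mathcal L_v+\omega(v)
$$

commutes with $\nabla$ and is invertible as a series of differential operators. Let $\mathbb B\subset X$ be a union of small disjoint balls around the points of $C$, and $\chi$ a cut-off function supported in $\mathbb B$ and equal to $1$ near $C$. Put

$$
\mathsf h=(1-\chi)\,\iota_vS^{-1},\qquad \pi=1-\nabla\mathsf h-\mathsf h\nabla=\chi+\mathrm d\chi\wedge\iota_vS^{-1}.
$$

The operator $\mathsf h$ preserves every $\mathcal A_a$ and does not enlarge supports. The operator $\pi$ commutes with $\nabla$ and takes any form on $\mathbb B$ to one with compact support in $\mathbb B$. Suppose that $\Phi'$ has compact support in $\mathbb B$ and is cohomologous to $\varphi$ on $\mathbb B$. Then Stokes' theorem gives

$$
(\Phi,\varphi^\vee)=(\pi\Phi,\varphi^\vee)=(\pi\varphi,\varphi^\vee)=(\pi\Phi',\varphi^\vee)=(\Phi',\varphi^\vee). \tag{3.6}
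$$

If $C$ is empty, the pairing vanishes. Otherwise we construct $\Phi'$ from the commuting operators $\nabla_j=\partial_j+\omega_j+s\beta_j$, whose inverses are

$$
\nabla_j^{-1}=\sum_{k\ge0}\frac{(-1)^k}{s^{k+1}}\Big(\frac1{\beta_j}(\partial_j+\omega_j)\Big)^k\frac1{\beta_j}. \tag{3.7}
$$

Let $\psi=\nabla_1^{-1}\cdots\nabla_n^{-1}P$. Let $\chi_j$ be a smooth function of $|\beta_j|$, equal to $1$ near zero. We take its support so small that the common support of the $\chi_j$ in $\mathbb B$ is compact. Define

$$
\theta_j=\mathrm dx_j\,\nabla_j,\qquad \Theta_j=\mathrm d\chi_j+\chi_j\theta_j,\qquad \Phi'=\Theta_1\wedge\dots\wedge\Theta_n\,\psi,
$$

where the $\nabla_j$ act on $\psi$ only. Each term is smooth, because an uncancelled $\nabla_j^{-1}$ comes with a factor that vanishes near $\beta_j=0$.

We have $\mathrm d\Theta_j+\theta_j\wedge\Theta_j=0$ and $(\mathrm d+\theta_j)(\chi_j-1)=\Theta_j-\theta_j$. Since $\varphi=\theta_1\cdots\theta_n\psi$, a telescoping sum gives

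$$
\Phi'-\varphi=\nabla\sum_{j=1}^n(-1)^{j-1}\,\Theta_1\cdots\Theta_{j-1}\,(\chi_j-1)\,\theta_{j+1}\cdots\theta_n\,\psi .
$$

The primitive is smooth on $\mathbb B$ for the same reason, so (3.6) applies.

Only the term $\psi\,\mathrm d\chi_1\wedge\dots\wedge\mathrm d\chi_n$ survives multiplication by $\varphi^\vee$. Integration over the cycles of fixed $|\beta_1|,\dots,|\beta_n|$ gives the sum $\operatorname{Res}_C$ of the Grothendieck residues at $C$. Each of the $n$ radial integrations gives $-1$. Therefore

$$
[P|Q]_{\gamma+s}=(-1)^n\operatorname{Res}_C\big(Q\,\nabla_1^{-1}\cdots\nabla_n^{-1}P\ \mathrm d^nx\big)=:\sum_{j\ge0}\frac{K_j(P,Q)}{s^{n+j}}. \tag{3.8}
$$

This defines the higher residue pairings $K_j$. By (3.7), $K_j$ is a polynomial of degree at most $j$ in the $\gamma_i$.

**Step 3: Resummation.** The shift takes $\sigma$ to $\sigma+bs$. Define numbers $\lambda_m$ by

$$
\frac{\Pi(\sigma+bs)}{\Pi(\sigma)}=\prod_{k=-q-n}^{p+n}\Big(1+\frac{b\,s}{\sigma+k}\Big)=\sum_{m=0}^{N+n}\lambda_m\,s^m. \tag{3.9}
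$$

By (3.5), the product of (3.8) and (3.9) equals $\mathcal N(\gamma+s)/\Pi(\sigma)$. This is a polynomial in $s$ with constant term $[P|Q]_\gamma$. Comparing coefficients of $s^0$ proves our main result.

*For any twist in a generic chart, and any exponents with $\Pi(\sigma)\ne0$,*

$$
\boxed{\ [P|Q]_\gamma=\sum_{j=0}^{p+q+n+1}\lambda_{n+j}\,K_j(P,Q)\ } \tag{3.10}
$$

*where $\lambda_m$ is the $m$-th elementary symmetric polynomial in the numbers $b/(\sigma+k)$, $-q-n\le k\le p+n$.*

The formula is exact, and its coefficients depend on the twist only through $b$ and $\sigma$.

Neither the denominator nor the degree bound in (3.5) can be improved, for any $n$, $p$ and $q$. Take $u=\prod_{i=0}^nx_i^{\gamma_i}$ with $x_0=1-x_1-\dots-x_n$. The logarithmic form $\mathrm d^nx/(x_0\cdots x_n)$ has self-intersection $\sigma/\prod_i\gamma_i$ [8]. Reducing monomials to it with Dirichlet's integral gives

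$$
[x_1^p\,|\,x_1^q]_\gamma=\frac{(\gamma_1-q)_{p+q+1}\prod_{i\ne1}\gamma_i}{\Pi(\sigma)}, \tag{3.11}
$$

where $(\cdot)_k$ is the rising factorial. The numerator has degree $N$ and no factor in common with $\Pi$.

### 3.2 Forms with poles

Let $\varphi=P\,\mathrm d^nx/B^{c}$ and $\varphi^\vee=Q\,\mathrm d^nx/B^{c'}$ with $c,c'\ge0$, and assume $\varphi^\vee$ admissible. By (3.2) and (3.3), their intersection number at exponents $\gamma+s$ is a rational function of $s$. It is regular at $s=0$, where it takes the required value.

For generic $s$, every boundary component is twisted. Let $e$ and $h$ run over the monomials of degree at most $n(b-2)$. Appendix A.1, applied to the twists $(uB^{s+c'})^{-1}$ and $uB^{s-c}$, shows that the forms $B^{c'}e\,\mathrm d^nx$ span the cohomology and the forms $B^ch\,\mathrm d^nx$ span its dual. A maximal invertible submatrix

$$
G_{ij}=[B^{c'}e_i\,|\,B^{c}h_j]_{\gamma+s}
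$$

therefore selects two bases. Multiplying the twist by $B$, the form by $B^{-1}$ and the dual form by $B$ leaves an intersection number unchanged. Inserting the two bases by means of (2.7), we obtain

$$
\langle\varphi\,|\,\varphi^\vee\rangle=\Big(\sum_{i,j}[P|h_j]_{\gamma+s-c}\,(G^{-1})_{ji}\,[e_i|Q]_{\gamma+s+c'}\Big)\Big|_{s=0}. \tag{3.12}
$$

The sum is simplified as a rational function before $s$ is set to zero. Every bracket in it is given by (3.10). Thus all intersection numbers (2.6), ordinary or relative, follow from finitely many residues at the same set $C$.

### 3.3 Companion tensors in all variables at once

The residues can be evaluated without finding the critical points. The quotient ring

$$
\mathcal Q=\mathbb K[x_1,\dots,x_n,1/B]\,\big/\,\langle\partial_1B,\dots,\partial_nB\rangle
$$

has dimension $\kappa\le(b-1)^n$, by Bézout's theorem. By (G2), the Hessian $\mathsf H_{jk}=\partial_j\beta_k$ is invertible over $\mathcal Q$, so the $\beta_j$ are local coordinates at all the critical points.

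Newton iteration inverts this change of coordinates and gives series $X_j(\beta)\in\mathcal Q[[\beta_1,\dots,\beta_n]]$. In a basis of $\mathcal Q$, they are commuting $\kappa\times\kappa$ companion matrices. They generalise the companion matrix of the deformed univariate ideal in [1]. The substitution rules are

$$
x_j\rightsquigarrow X_j(\beta),\qquad
\partial_j\rightsquigarrow\sum_k\mathsf H_{jk}\,\partial_{\beta_k},\qquad
\operatorname{Res}_C(f\,\mathrm d^nx)\rightsquigarrow\operatorname{Tr}_{\mathcal Q}\Big(\frac f{\det\mathsf H}\Big|_{\beta_1^{-1}\cdots\beta_n^{-1}}\Big). \tag{3.13}
$$

They act on the tensor product of $\mathcal Q$ with the Laurent series in the $\beta_j$. Starting from $\psi^{(0)}_k=\delta_{k0}P$ and $\psi^{(j)}_{-1}=0$, eq. (3.8) becomes

$$
\psi^{(j)}_k=\frac1{\beta_j}\Big(\psi^{(j-1)}_k-(\partial_j+\omega_j)\,\psi^{(j)}_{k-1}\Big),\qquad K_k=(-1)^n\operatorname{Res}_C\big(Q\,\psi_k^{(n)}\,\mathrm d^nx\big). \tag{3.14}
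$$

An exact $n$-form intersection number thus takes $n(N+1)$ steps of an explicit recurrence. No intermediate basis or connection matrix is constructed. The recurrence never divides by a function of the exponents, so resonances cannot obstruct it.

## 4 Decomposition of Feynman integrals at arbitrary exponents

We now apply (3.10) directly at the physical exponents, with no regulator and no limit. We do not assume that the cohomology is concentrated in degree $n$, or that the critical points of the original sectors are isolated.

Take any finite set of integrands of one family and apply (2.8). Absorbing a common denominator into the twist, we write them as $u\,P\,\mathrm d^nx$ with polynomial $P$. Since they are regular and unbranched along $H$, we have $\sigma=-l$ for an integer $l$, and $\deg P\le l-n-1$. The replacement $(u,P)\to(u/B,BP)$ lowers every exponent by one, so we may arrange that

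$$
\operatorname{Re}\gamma_i<-n\qquad\text{for all }i. \tag{4.1}
$$

Let $V$ and $W$ be the spaces of polynomials of degree at most $p=l-n-1$ and $q=n(b-2)$. By Appendix A.2, $V$ spans the twisted cohomology $H^n(U)$ of the family.

The factors $\sigma+k$ of $\Pi$ now run over $-1,-2,\dots,-(N+n)$, and none of them vanishes. So (3.10) defines $[P|Q]$ on $V\times W$, with rational numbers as coefficients:

$$
\sum_m\lambda_ms^m=\prod_{k=1}^{N+n}\Big(1-\frac{b\,s}{k}\Big). \tag{4.2}
$$

In particular, $[P|Q]$ is a polynomial of degree at most $N$ in the space-time dimension.

To interpret this pairing, take the indices (3.4), so that $a_H=l-1$. By Step 1 and (F1), it is the restriction of a perfect pairing between $H^n(\mathcal A_a,\nabla_\omega)$ and $H^n(\mathcal A_{a^\vee},\nabla_{-\omega})$. By (4.1), no $\rho_\alpha$ along $E$ is a positive integer, so Appendix A.1 shows that $W$ spans the second group. Hence $P\,\mathrm d^nx$ vanishes in $H^n(\mathcal A_a,\nabla_\omega)$ if and only if $[P|Q]=0$ for all $Q\in W$.

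It remains to compare this group with $H^n(U)$. The connection $\nabla_\omega$ on the line bundle $\mathcal O(lH)$ has no pole along $H$, and $\mathcal K_a$ is the kernel of the surjective restriction map

$$
\Omega^\bullet_Y(\log E)(lH)\longrightarrow\Omega^\bullet_H(\log E)(lH).
$$

By (F3), this gives an exact sequence

$$
H^{n-1}(U\cap H)\xrightarrow{\ \delta\ }H^n(\mathcal A_a,\nabla_\omega)\longrightarrow H^n(U). \tag{4.3}
$$

The image of $\delta$ is explicit. For a homogeneous polynomial $R$ of degree $l-n-b$, the form

$$
\eta_R=BR\ \iota_{x\cdot\partial}\,\mathrm d^nx
$$

is a section of $\Omega^{n-1}_{\mathbb P^n}(lH)$. The restrictions of these forms span $H^{n-1}(U\cap H)$, by Appendix A.2 applied to the twist $uB$ on $H\cong\mathbb P^{n-1}$. So the image of $\delta$ is spanned by the forms $\nabla_\omega\eta_R=\mathcal DR\ \mathrm d^nx$, where

$$
\mathcal DR=u^{-1}\sum_j\partial_j\big(x_j\,u\,B\,R\big)\in V.
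$$

The top-degree terms in $\mathcal DR$ cancel, because $n+\sigma+\deg(BR)=0$. We define

$$
W_0=\{\,Q\in W:\ [\mathcal DR\,|\,Q]=0\ \text{ for all }R\,\}. \tag{4.4}
$$

By (4.3), $P\,\mathrm d^nx$ vanishes in $H^n(U)$ exactly when the functional $[P|\,\cdot\,]$ on $W$ is a combination of the functionals $[\mathcal DR|\,\cdot\,]$. This happens exactly when it vanishes on $W_0$. We have proved our second result.

*An integrand $u\,P\,\mathrm d^nx$ with $P\in V$ is a total derivative on $U$ if and only if $[P|Q]=0$ for all $Q\in W_0$. The number of master integrals, $\dim H^n(U)$, is the rank of the pairing on $V\times W_0$. If $e_i\in V$ and $h_j\in W_0$ give an invertible matrix $\mathbf C_{ij}=[e_i|h_j]$ of that size, then the $e_i$ form a basis, and*

$$
\langle P|=\sum_ic_i\,\langle e_i|,\qquad c_i=\sum_j[P|h_j]\,(\mathbf C^{-1})_{ji}. \tag{4.5}
$$

As in [1], symmetry relations are not included in this count. Every entry in (4.4) and (4.5) is a finite sum (3.10), and all sectors are treated together, without spanning cuts. Applied to the kinematic derivatives of the master integrands, eq. (4.5) gives their differential equations for any dependence on the dimension. This includes the systems beyond the linear case treated in [15].

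## 5 Conclusions

We have expressed the intersection numbers of $n$-forms through a finite number of residues at the critical points of a single polynomial. In a generic chart, polynomial forms need regularisation along one smooth divisor only. This fixes their denominator independently of the singularities of the twist, and turns the higher residue series into the finite sum (3.10).

Compared with the companion tensor algorithm of [1] and its refinement in [7], the fibration is removed entirely. Compared with the higher residue methods of [13, 15], the result is exact in the exponents, the number of terms is known beforehand, and no assumption is made on the critical points of the original problem.

The price is that the change of chart destroys sparsity and generally adds critical points. For the pentabox of [1] one has $n=11$ and $b=13$, and our general degree bounds are far too large to be used as they stand. Sharper bounds that exploit the structure of Baikov polynomials would be needed for such an application.

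## Appendix A. Polynomial forms span the cohomology

Both arguments use the splitting technique of Bloom and Herrera [21]. For a trivial twist, the second statement is the classical pole-order theorem of Deligne and Dimca [22]. Sheaves are analytic, and $\mathcal I\cong\mathcal O(-b)$ is the ideal sheaf generated by the homogenised $B$.

### A.1 Dual forms

*Suppose that no $\rho_\alpha$ along $E$ is a positive integer. Let $q\ge n(b-2)$, and let $a^\vee$ be as in (3.4). Then the forms $Q\,\mathrm d^nx$ with $\deg Q\le q$ span $H^n(\mathcal A_{a^\vee},\nabla_{-\omega})$.*

On $\mathbb P^n$, put

$$
\mathcal S^j=\mathcal I^{\,n-j}\,\Omega^j(\log H)\big((q+n)H\big).
$$

This is a complex under $\nabla_{-\omega}$, because $B\omega$ has no pole along $Z$. It pulls back into $\mathcal K_{a^\vee}$. For $j<n$ this holds because $B$ vanishes along $E$, and for $j=n$ because $\Omega_Y^n=\Omega_Y^n(\log E)(-E)$. We get maps of hypercohomology groups

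$$
\mathbb H^n_c(U,\mathcal S)\longrightarrow\mathbb H^n(\mathbb P^n,\mathcal S)\longrightarrow\mathbb H^n(Y,\mathcal K_{a^\vee}). \tag{A.1}
$$

The complex $\mathcal K_{a^\vee}$ agrees with $\mathcal S$ on $U$ and is exact along $E$ by (F2). The composite is therefore an isomorphism. So the first map is injective and the second is surjective.

Since $\Omega^1(\log H)\cong\mathcal O(-1)^{\oplus n}$, the sheaf $\mathcal S^j$ is a sum of copies of $\mathcal O\big(q-(n-j)(b-1)\big)$. Hence $H^{n-j}(\mathcal S^j)=0$ for $0<j<n$. The same holds for $j=0$, because $q-n(b-1)\ge-n$. Thus $\mathbb H^n(\mathbb P^n,\mathcal S)$ is spanned by $H^0(\mathcal S^n)$, which consists of the stated forms.

### A.2 Integrands

*Let $u$ be a homogeneous twist on $\mathbb P^m$ of total degree $-l\in\mathbb Z$, with $\operatorname{Re}\gamma_i<-m$, regarded as a connection on $\mathcal O(l)$. Then $H^0(\Omega^m(l))$ spans the twisted cohomology $H^m(U)$.*

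The case $m=0$ is immediate. For $m\ge1$, put $\mathcal S^j=\mathcal I^{-j}\Omega^j(-l)$, with differential $\nabla_{-\omega}$. Multiplication by $B^m$ identifies this complex with $\mathcal I^{\,m-j}\Omega^j(mb-l)$ for the twist $uB^m$, whose exponents still have negative real parts. The argument for (A.1), with $H$ omitted, shows that $H^m_c(U,\nabla_{-\omega})$ injects into $\mathbb H^m(\mathbb P^m,\mathcal S)$.

We have $\mathcal S^j\cong\Omega^j(jb-l)$ with $jb-l<0$. Bott's formula gives $H^{m-j}(\mathcal S^j)=0$ for $j\ge1$. Hence $\mathbb H^m(\mathbb P^m,\mathcal S)$ injects into $H^m(\mathcal O(-l))$, the Serre dual of $H^0(\Omega^m(l))$.

The composite injection sends a compactly supported form to its part of type $(0,m)$. So a compactly supported class that pairs to zero with all of $H^0(\Omega^m(l))$ vanishes. Poincaré duality on $U$ gives the claim.

## Appendix B. Pedagogical examples

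### B.1 A quadratic twist

Let $B=x^2-t$ with $t\ne0$, let $u=B^\gamma$, and take $P=Q=1$. Then $b=2$, $\sigma=2\gamma$, $N=2$ and $\Pi=\sigma(\sigma^2-1)$. The only critical point is $x=0$. With $f=1/\beta_1=(x^2-t)/(2x)$, eq. (3.14) gives

$$
\psi_0=f,\qquad \psi_1=-ff'-\gamma f,\qquad \psi_2=f(ff')'+2\gamma ff'+\gamma^2f.
$$

The residues of $f$, $ff'$ and $f(ff')'$ at the origin are $-t/2$, $0$ and $-t/8$. Therefore

$$
K_0=\frac t2,\qquad K_1=-\frac{\sigma t}4,\qquad K_2=\frac{(1+\sigma^2)\,t}8.
$$

The coefficients are $\lambda_1=2(3\sigma^2-1)/\Pi$, $\lambda_2=12\sigma/\Pi$ and $\lambda_3=8/\Pi$. Eq. (3.10) yields

$$
[1|1]_\gamma=\frac t\Pi\Big((3\sigma^2-1)-3\sigma^2+(1+\sigma^2)\Big)=\frac{2\gamma\,t}{4\gamma^2-1}. \tag{B.1}
$$

This agrees with the usual computation by a local solution at infinity.

For forms with poles, take $c=2$, $c'=1$ and $e=h=1$ in (3.12). Here the entry $G=[B|B^2]_\gamma$ is most quickly obtained from (B.1), the relation

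$$
\langle B^{k+1}|=-t\,\frac{2\gamma+2k+2}{2\gamma+2k+3}\,\langle B^k|
$$

and its dual. With the discriminant $\Delta=4t$, we find

$$
\Big\langle\frac{\mathrm dx}{B^2}\,\Big|\,\frac{\mathrm dx}B\Big\rangle=\frac{[1|1]_{\gamma-2}\,[1|1]_{\gamma+1}}{[B|B^2]_\gamma}=-\frac{4(2\gamma-1)}{\Delta^2\,\gamma(\gamma-1)}. \tag{B.2}
$$

This is the value $-\psi_{11}$ given by the linear system in Appendix B of [1] at $\rho=0$. (The final expression displayed there equals $+\psi_{11}$.)

The same twist illustrates Section 4, with $W=\operatorname{span}(1)$.

* At $\gamma=-3/2$ we have $R=1$ and $\mathcal DR=-t$. Then $W_0=0$, and there is no master integral.
* At $\gamma=-2$ we have $R=x$ and $\mathcal DR=-2tx$. Then $W_0=W$ by parity, and there is one master integral.

These are the dimensions of $H^1(\mathbb C^*)$ with non-trivial and trivial monodromy. In the second case, (4.5) gives $\mathrm dx/B\simeq-2t\,\mathrm dx/B^2$, as the residues at $x=\sqrt t$ confirm.

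### B.2 A twist with non-isolated singularities

Let $B=\det M$, where $M$ is a symmetric $L\times L$ matrix with $\operatorname{tr}M=1$. The coordinates are the entries $M_{ij}$ with $i\le j$, other than $M_{LL}$, so $n=L(L+1)/2-1$. The chart is generic, because the hyperplane $\operatorname{tr}M=0$ lies in the open orbit of $GL_L$. For $L\ge3$, the singularities of $B$ are not isolated.

The only critical point is $M=\mathbb 1/L$, so the cohomology is one-dimensional for generic $\gamma$. The Wishart integral gives the period over positive matrices,

$$
I(\gamma)\propto\frac{\prod_{i=1}^L\Gamma\big(\gamma+\frac{i+1}2\big)}{\Gamma(L\gamma+n+1)}.
$$

Since $[1|1]_{\gamma+1}=\langle B\,|\,B^{-1}\rangle_\gamma$, the rational function $[1|1]_\gamma$ obeys the same first-order recurrence as $I(\gamma)I(-\gamma)$. Its normalisation is fixed by $K_0=2^{-L(L-1)/2}L^{-2n-1}$, and so

$$
[1|1]_\gamma=2^{-L(L-1)/2}\ \frac{\prod_{i=1}^L\big(\gamma-\frac{i-1}2\big)_i}{\prod_{k=-n}^n(L\gamma+k)}. \tag{B.3}
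$$

The numerator has degree $n+1=N$ and the denominator is $\Pi(\sigma)$. This confirms (3.5) independently on a singular example in arbitrarily high dimension.

## Appendix C. Operation count

**Truncation.** Each term of $\psi^{(n)}_k$ with $k\le N$ involves at most $n+N$ divisions by the $\beta_j$ and at most $N$ derivatives. Each of these operations lowers the total degree in the $\beta_j$ by at most one, and raises the sum of the pole orders by at most one. Multiplication by a power series does neither.

The residue extracts a term of total degree $-n$, so monomials of total degree above $2N$ can be dropped at every stage. The remaining monomials $\beta^r$ satisfy $\sum_j|r_j|\le 6N+2n$. The recurrence (3.14) therefore runs in a space of dimension at most

$$
\Lambda=2^n\,\kappa\binom{6N+3n}{n}.
$$

**Cost.** Given $\mathcal Q$, the Newton iteration and the recurrence take a number of field operations polynomial in $\Lambda$ and in the dense size of the input. The ring $\mathcal Q$ is obtained in $b^{O(n)}$ operations by the probabilistic algorithm of [23].

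For $p,q=O(nb)$ we have $\Lambda=b^{O(n)}$. At numerical kinematics and exponents, eq. (3.10) then costs $b^{O(n)}$ operations, whatever the singularities of the twist. The same bound holds for (3.12) when $c,c'=O(n)$, since it adds only linear algebra of size $b^{O(n)}$ on univariate polynomials of degree $O(nb)$.

**Comparison with the fibration method.** Take a general polynomial of degree $b\ge3$. After $m$ variables have been integrated, the connection is singular along a discriminant of degree $b(b-1)^m$ in the other $n-m$ variables. A dense representation of this discriminant has

$$
\binom{b(b-1)^m+n-m}{n-m}
$$

coefficients, which is $b^{\Omega(n^2)}$ at $m=\lfloor n/2\rfloor$. Against a fibration algorithm that expands its connection matrices, eq. (3.10) thus lowers the exponent from quadratic to linear in $n$. This comparison concerns dense twists, and does not predict running times for sparse Baikov polynomials.
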